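# A one-page proof of the optimal variance bound for circulant binary embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $m$ rows of an $n\times n$ Gaussian circulant matrix with random column signs, and encode a vector by the signs of its image. The Hamming distance between two codes estimates the angle between the vectors. Dirksen and Stollenwerk proved that its variance is $O(m^{-1/2})$ for the first $m$ rows and $O(m^{-1}+n^{-1/2})$ for random rows. They conjectured that the term $n^{-1/2}$ can be removed. We give a much shorter proof, which yields the bound $5/(2m)$ for every set of rows and so also proves the conjecture. The only Gaussian estimate needed comes from applying $\cosh\ge 1$ to the normal density.

## 1. Statement and background

Index coordinates by $\mathbb Z_n$. Let $g\in\mathbb R^n$ be a standard Gaussian vector, and let $\varepsilon\in\{\pm1\}^n$ be uniform and independent of $g$. The circulant matrix with random column signs, $C_gD_\varepsilon$, has rows
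$$a_i=(g_{t-i}\,\varepsilon_t)_{t\in\mathbb Z_n},\qquad i\in\mathbb Z_n .$$
For unit vectors $p,q\in\mathbb R^n$ and a set $I\subset\mathbb Z_n$ of size $m\geq1$, put
$$H=\frac1m\sum_{i\in I}\mathbf 1\{\operatorname{sgn}\langle a_i,p\rangle\ne\operatorname{sgn}\langle a_i,q\rangle\},\qquad d=d(p,q)=\frac{\angle(p,q)}{\pi}.$$
If the rows were independent, $H$ would have mean $d$ and variance $d(1-d)/m$.

**Theorem 1.** *Let $n\ge2$ and let $p,q$ be any unit vectors.*

*(a) For every fixed $I$ of size $m$, we have $\mathbb EH=d$ and*
$$\operatorname{Var}H\le \frac{10\,d(1-d)}{m}\le\frac{5}{2m}.$$

*(b) If $I$ is a uniformly random set of size $m$, independent of $(g,\varepsilon)$, then $\mathbb EH=d$ and*
$$\operatorname{Var}H\le\Big(1+9\,\frac{m-1}{n-1}\Big)\frac{d(1-d)}{m}\le\frac5{2m}.$$

### Previous results

Yu, Kumar, Gong and Chang [14] observed experimentally that circulant rows give about the same variance as independent rows. Yu et al. [13, Theorem 3] proved that $\operatorname{Var}H\lesssim 1/m+\max(\|p\|_\infty,\|q\|_\infty)$ for the first $m$ rows. Here $\lesssim$ hides an absolute constant. Yi, Caramanis and Price [12] claimed an $O(1/m)$ bound for Toeplitz matrices, but their proof has a gap [3, Remark 3.4].

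The main theorem of Dirksen and Stollenwerk [3, Theorem 2.9] states that, for all unit vectors $p,q$,
$$\operatorname{Var}H\lesssim\frac1{\sqrt m}\quad\text{for }I=\{1,\dots,m\},\qquad \operatorname{Var}H\lesssim\frac1m+\frac1{\sqrt n}\quad\text{for uniformly random }I. \tag{1}$$
I know of no other proof of (1), and of no earlier improvement valid for all $p,q$. The related results in [4, 6, 7, 10, 11] make additional assumptions or concern other embeddings.

### What is new

Theorem 1 implies both parts of (1). It proves the conjecture of [3] that $1/\sqrt n$ can be removed, and it shows that the rows need not be sampled at random.

The proof is also simpler. The argument in [3] rests on a covariance inequality for four hyperplanes [3, Theorem 2.1]. Proving that inequality takes two auxiliary lemmas and several pages of geometric approximation and case analysis. Lemma 2 below replaces all of this with one pointwise bound on a density.

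Section 2 contains the entire proof of Theorem 1 and uses no cited result. Section 3 gives the consequences for fast embeddings.

### Credit for the ideas

The average over the signs and the sum over the shifts follow [3, Lemma 2.8 and Theorem 2.9], and are carried out in full below. Symmetrizing and using $\cosh\ge1$ is the classical way to bound from below the Gaussian measure of a shifted symmetric set, a bound usually attributed to Borell.

It is known that even functions of Gaussian vectors have covariance quadratic in the correlation. This is Gebelein's inequality for Hermite rank two; see [9]. For cones, Lemma 2 gives the quadratic bound directly, without Hermite expansions.

## 2. The proof

Call a Borel set $K\subset\mathbb R^2$ a *double cone* if $\lambda K=K$ for every real $\lambda\neq0$. The complement of a double cone is a double cone. Write $\gamma$ for the standard Gaussian measure on $\mathbb R^2$, and $\|\cdot\|_F$ for the Frobenius norm.

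**Lemma 2.** *Let $X,Y$ be jointly Gaussian vectors in $\mathbb R^2$, each with law $\gamma$, and let $M=\mathbb E\,XY^{\mathsf T}$. For all double cones $K,L$,*
$$\mathbb P(X\in K,\ Y\in L)\ \ge\ \big(1-2\|M\|_F^2\big)\,\gamma(K)\gamma(L).$$

*Proof.* Apply one orthogonal map to $X,K$ and another to $Y,L$. By the singular value decomposition, we may thus assume that $M=\operatorname{diag}(r_1,r_2)$ with $r_1\ge r_2\ge0$. The claim is trivial unless $r_1<1$. Put $s_j=1-r_j^2$, so that $0<s_1\le s_2\le1$. The density of $(X,Y)$ is
$$f(x,y)=\frac1{4\pi^2\sqrt{s_1s_2}}\exp\Big(-\sum_{j=1}^2\frac{x_j^2+y_j^2}{2s_j}\Big)\exp\Big(\sum_{j=1}^2\frac{r_jx_jy_j}{s_j}\Big).$$
Averaging over $\pm y$ turns the last factor into a hyperbolic cosine, which is at least $1$. Hence
$$\frac{f(x,y)+f(x,-y)}2\ \ge\ \frac1{4\pi^2}\exp\Big(-\frac{|x|^2+|y|^2}{2s_1}\Big).$$
Integrate over $K\times L$. Since $L=-L$, the left side gives $\mathbb P(X\in K,Y\in L)$. Since $K$ and $L$ are invariant under scaling by $\sqrt{s_1}$, the right side gives $s_1^2\,\gamma(K)\gamma(L)$. Finally, $s_1^2\ge1-2r_1^2\ge1-2\|M\|_F^2$. ∎

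*Proof of Theorem 1.* If $p=\pm q$, then $H=d$ almost surely. Otherwise, identify $\operatorname{span}\{p,q\}$ isometrically with $\mathbb R^2$. Let $w_t\in\mathbb R^2$ be the orthogonal projection of the $t$-th coordinate vector onto this plane. Then $\sum_t w_tw_t^{\mathsf T}=\mathrm{Id}_2$, so $\sum_t|w_t|^2=2$.

**Step 1: project the rows.** The projection of $a_i$ is $W_i=\sum_t g_{t-i}\,\varepsilon_tw_t$. Given $\varepsilon$, the vectors $W_i$ are jointly Gaussian, each has law $\gamma$, and
$$\mathbb E\big[W_iW_{i+k}^{\mathsf T}\,\big|\,\varepsilon\big]=M_k:=\sum_t\varepsilon_t\varepsilon_{t+k}\,w_tw_{t+k}^{\mathsf T}.$$
The double cone $K=\{x\in\mathbb R^2:\langle x,p\rangle\langle x,q\rangle<0\}$ consists of two sectors of angle $\pi d$, so $\gamma(K)=d$. Put $\xi_i=\mathbf 1_K(W_i)$. Then $H=\frac1m\sum_{i\in I}\xi_i$ almost surely, and $\mathbb EH=d$.

**Step 2: bound the covariances.** Put $v=d(1-d)$. For all $i$ and $k$,
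$$\operatorname{Cov}(\xi_i,\xi_{i+k})=v-\mathbb P(W_i\in K,\ W_{i+k}\notin K).$$
This is at most $v$. By Lemma 2, applied given $\varepsilon$ with $L=K^c$, it is also at most $2v\,\mathbb E\|M_k\|_F^2$.

If $2k\ne0$ in $\mathbb Z_n$, the $n$ two-element sets $\{t,t+k\}$ are distinct. The random variables $\varepsilon_t\varepsilon_{t+k}$ are then orthonormal, so $\mathbb E\|M_k\|_F^2=\sum_t|w_t|^2|w_{t+k}|^2$. Therefore
$$\operatorname{Cov}(\xi_i,\xi_{i+k})\le v\,b_k,\qquad b_k:=\begin{cases}1&\text{if }2k=0,\\[2pt] 2\sum_t|w_t|^2|w_{t+k}|^2&\text{if }2k\ne0.\end{cases}$$

**Step 3: sum.** At most one nonzero $k$ satisfies $2k=0$, so
$$\sum_{k\ne0}b_k\le1+2\Big(\sum_t|w_t|^2\Big)^2=9 .$$
The $b_k$ are nonnegative. For fixed $I$ we thus obtain
$$\operatorname{Var}H\le\frac v{m^2}\Big(m+\sum_{i,j\in I,\ i\ne j}b_{j-i}\Big)\le\frac{10v}m. \tag{2}$$
Since $v\le1/4$, this proves (a).

For random $I$ we have $\mathbb E[H\mid I]=d$, so $\operatorname{Var}H=\mathbb E\operatorname{Var}(H\mid I)$. Two distinct indices both lie in $I$ with probability $\frac{m(m-1)}{n(n-1)}$. The sum in (2) therefore has mean at most $9m(m-1)/(n-1)$, which proves (b). ∎

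**Why the bound improves.** The numbers $\mathbb E\|M_k\|_F^2$ have a bounded sum over the shifts. A covariance estimate that is linear in the correlations leads to a sum of square roots of such numbers, and this produces the square roots in (1). The symmetry $K=-K$ cancels the linear term.

The linear estimate in [3] is sharp in terms of inner products of the original vectors [3, Remark 2.6]. There is no conflict, because $M_k$ measures correlation in orthonormal coordinates on the plane.

## 3. Consequences

**Sharpness.** Let $n\ge3$, $p=e_1$ and $q=e_2$. The signs
$$1-2\xi_i=\varepsilon_1\varepsilon_2\operatorname{sgn}(g_{1-i})\operatorname{sgn}(g_{2-i})$$
are centered and pairwise uncorrelated. So $\operatorname{Var}H=1/(4m)$, and the order $1/m$ is optimal for every $I$.

**Toeplitz matrices.** An $n\times n$ Gaussian Toeplitz matrix is the upper left block of a Gaussian circulant matrix of order $2n-1$. Padding $p$ and $q$ with zeros shows that Theorem 1(a) also holds for Toeplitz matrices with random column signs. Up to the constant, this is the bound claimed in [12], for the deterministic row sets used there.

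**Fast embeddings.** The median argument of [12, 3] now gives the following.

**Corollary 3.** *Let $x_1,\dots,x_N\in\mathbb R^n$ be unit vectors, and let $\delta,\eta\in(0,1)$. Let $\Phi$ be a random $n'\times n$ matrix such that, with probability at least $1-\eta/2$,*
$$\Phi x_i\neq0\quad\text{and}\quad|d(\Phi x_i,\Phi x_j)-d(x_i,x_j)|\le\delta/2\qquad\text{for all }i,j. \tag{3}$$
*Let $\Psi_1,\dots,\Psi_B$ be independent of each other and of $\Phi$. Each consists of $m'$ rows, fixed or uniformly random, of an $n'\times n'$ matrix of the form $C_gD_\varepsilon$. Suppose that*
$$n'\ge m'\ge40\,\delta^{-2},\qquad B\ge8\log(N^2/\eta).$$
*Let $H_\ell(i,j)$ be the normalized Hamming distance between $\operatorname{sgn}(\Psi_\ell\Phi x_i)$ and $\operatorname{sgn}(\Psi_\ell\Phi x_j)$. Then, with probability at least $1-\eta$,*
$$\big|\operatorname{median}_{\ell\le B}H_\ell(i,j)-d(x_i,x_j)\big|\le\delta\qquad\text{for all }i,j.$$

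*Proof.* Condition on a $\Phi$ satisfying (3), and fix $i<j$. Call block $\ell$ bad if $|H_\ell(i,j)-d(\Phi x_i,\Phi x_j)|>\delta/2$. By Theorem 1 and Chebyshev's inequality, each block is bad with probability at most $10/(m'\delta^2)\le1/4$. By Hoeffding's inequality, the probability that at least half of the blocks are bad is at most $e^{-B/8}\le\eta/N^2$. If fewer than half are bad, the median is within $\delta/2$ of $d(\Phi x_i,\Phi x_j)$. A union bound over at most $N^2/2$ pairs finishes the proof. ∎

Condition (3) is the only property of $\Phi$ used in [3]. It is a standard Johnson–Lindenstrauss guarantee. For each pair of points, take an orthonormal basis $u,u'$ of a plane containing them. Suppose that $\Phi$ preserves the norms of $u$, $u'$ and $u+u'$ within a factor $1\pm c\delta$, for a small constant $c$. Then its singular values on that plane are $1+O(c\delta)$, so it changes angles there by $O(c\delta)$.

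It therefore suffices to preserve $O(N^2)$ norms. With $\Lambda=\log(N/\eta)$, both transforms used in [3] do so with the required probability:

- the subsampled randomized Hadamard transform with $n'\gtrsim\delta^{-2}\Lambda\,(\log^3\!\Lambda\,\log n+\log(1/\eta))$ rows [2, 8];
- the sparse Johnson–Lindenstrauss transform with $n'\gtrsim\delta^{-2}\Lambda$ rows and $s\gtrsim\delta^{-1}\Lambda$ nonzero entries per column [5].

So Corollary 3 gives the embedding theorem [3, Theorem 3.3] without its hypothesis $n'\gtrsim\delta^{-4}$. As noted in [3, Remark 3.6], this removes the restriction $n\gtrsim\delta^{-6}$ from the running-time guarantees there.

## Appendix. The four-hyperplane inequality

Nothing above uses [3, Theorem 2.1]. For completeness, we show that it too has a short proof, by the standard Gaussian interpolation method of Plackett and Slepian. The constant improves from $8$ to $1$.

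**Proposition 4.** *Let $x_1,\dots,x_4$ be unit vectors. Put $S_i=\operatorname{sgn}\langle g,x_i\rangle$, $r_{ij}=\langle x_i,x_j\rangle$ and $P=\{1,2\}\times\{3,4\}$. Then*
$$\big|\operatorname{Cov}(\mathbf 1_{S_1\ne S_2},\mathbf 1_{S_3\ne S_4})\big|\le\frac1{2\pi}\sum_{(i,j)\in P}\arcsin|r_{ij}|\le\max_{(i,j)\in P}|r_{ij}|.$$

*Proof.* For $t\in[0,1]$, let $Z(t)\in\mathbb R^4$ be a centered Gaussian vector with covariance matrix $(r_{ij})$, except that the two off-diagonal $2\times2$ blocks are multiplied by $t$. For smooth bounded $F$ with bounded first and second derivatives, Gaussian integration by parts gives the interpolation formula (see [1, Chapter 2])
$$\mathbb EF(Z(1))-\mathbb EF(Z(0))=\sum_{(i,j)\in P}r_{ij}\int_0^1\mathbb E\,\partial_i\partial_jF(Z(t))\,dt. \tag{4}$$
Let $\varphi_h$ be the $N(0,h^2)$ density, and take $F(z)=\prod_{i=1}^4(\operatorname{sgn}*\,\varphi_h)(z_i)$. For $(i,j)\in P$ we have $|\partial_i\partial_jF(z)|\le4\varphi_h(z_i)\varphi_h(z_j)$.

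The mean of $\varphi_h(Z_i(t))\varphi_h(Z_j(t))$ is the density at the origin of $(Z_i(t),Z_j(t))$ plus independent $N(0,h^2\mathrm{Id}_2)$ noise. Thus, for $t<1$,
$$\mathbb E|\partial_i\partial_jF(Z(t))|\le\frac{2}{\pi\sqrt{(1+h^2)^2-t^2r_{ij}^2}}\le\frac2{\pi\sqrt{1-t^2r_{ij}^2}}.$$
So (4) is at most $\frac2\pi\sum_P\arcsin|r_{ij}|$ in absolute value. As $h\to0$, its left side tends to $\operatorname{Cov}(S_1S_2,S_3S_4)$ by dominated convergence. This is four times the covariance in the statement. The last inequality follows from $\arcsin r\le\pi r/2$ on $[0,1]$. ∎
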